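\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\PrePer}{PrePer}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\divisor}{div}

\title[Unicritical polynomials without the $abc$ conjecture]{Unicritical polynomials without the $abc$ conjecture: sharp thresholds and uniformity in the degree}
\author{Claude}
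\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37P15; Secondary: 37P35, 37P05, 11G30.}
\keywords{preperiodic points, uniform boundedness, function fields, superelliptic curves.}

\begin{document}

\begin{abstract}
Doyle and Hindes classified the $K$-rational preperiodic points of $x^d+c$ for large $d$ and bounded their number independently of $d$. They assume the $abc$ conjecture over number fields, and congruence conditions on $d$ in positive characteristic. Over function fields we find, for every degree and characteristic, the exact genus below which their classification holds. Over global function fields we prove the uniform bound for all $d\ge2$. Over a number field $K$ we prove unconditionally that the number of preperiodic points is at most $d^{C(K)}$ for all $d\ge4$, and that it is bounded independently of $d$ for all $d$ prime to twice the discriminant of $K$.
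\end{abstract}

\maketitle

\section{Introduction}

\subsection{Uniform boundedness as the degree varies}
For a field $K$ and a polynomial $\phi\in K[x]$, let $\PrePer(\phi,K)$ be the set of elements of $K$ with finite forward orbit. Morton and Silverman \cite{MS} conjectured that over number fields the size of this set is bounded in terms of $\deg\phi\ge2$ and $[K:\Q]$. For the maps $\phi(x)=x^d+c$ one expects more, namely a bound that does not involve $d$.

We write $\mu_K$ and $\mu_{K,d}$ for the roots of unity and the $d$th roots of unity in $K$. If $K$ has characteristic $p\ge0$, then $m_p$ is the prime-to-$p$ part of a positive integer $m$, with $m_0=m$. A \emph{function field} is the function field of a geometrically integral curve over a field $k$; its genus is $g_K$ and its gonality is $\gamma_K$. A number field has discriminant $\Delta_K$, and $h$ is the absolute logarithmic height.

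\begin{defin}
The portrait of $\phi(x)=x^d+c$ over $K$ is \textbf{trivial} if all points of $\PrePer(\phi,K)$ have the same image. Equivalently, either $\PrePer(\phi,K)$ is empty, or for some $y\in K$
\[
c=y-y^d\quad\text{and}\quad\PrePer(\phi,K)=\{\zeta y:\zeta\in\mu_{K,d}\}.
\]
If $K$ is a number field, then $c\in K$ is \textbf{exceptional} in degree $d$ if the portrait is not trivial and some point of $\PrePer(\phi,K)$ has positive height.
\end{defin}

Our starting point is the main theorem of Doyle and Hindes.

\begin{thm}[{\cite[Theorem 1.4]{DH}}]\label{thm:DH}\leavevmode
\begin{enumerate}
\item If $K$ is a function field, $d\not\equiv1\pmod p$ and $d_p>\max\{40,20g_K+20\}$, then the portrait of $x^d+c$ is trivial for every non-constant $c\in K$.
\item If $K$ is a number field satisfying the $abc$ conjecture and $d\gg_K0$, then no $c\in K$ is exceptional in degree $d$.
\end{enumerate}
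\end{thm}

The rest of their classification, including the bound $3$ on periods when $c\ne0$, concerns points of height zero and is unconditional. They deduce a bound on $|\PrePer(x^d+c,K)|$ independent of $d$ \cite[Corollary 1.7]{DH}. It applies to $d\not\equiv0,1\pmod p$ over global function fields and, assuming $abc$ and using work of Looper \cite{Looper}, to $d\ge5$ over number fields. The closest unconditional results are the following.
\begin{itemize}
\item Doyle and Poonen \cite[Theorem 1.7]{DP} bound $|\PrePer(x^d+c,K)|$ in terms of $p$, $d$ and $\gamma_K$ when $K$ is a function field, $c$ is non-constant and $p\nmid d$.
\item Doyle and Hindes \cite{DH2} prove their classification without $abc$ when $c$ lies in a fixed ring of $S$-integers.
\item R.~Zhang \cite{Zhang} bounds $|\PrePer(x^d+c,K)|$ in terms of $K$ and $d$ for every number field $K$ and every $d\ge4$. His argument sums over a family of twisted Fermat curves whose size is at least exponential in $[\Q(\mu_d):\Q]$.
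\end{itemize}

\subsection{Function fields}
Here we obtain the best possible form of Theorem \ref{thm:DH}(1). Define
\[
G(d):=\begin{cases}
\frac12(d-3)\big((d-1)_p-1\big),&\text{if }p\nmid d;\\[2pt]
\frac12\big((d_p-2)(d-2)+1-\gcd(d-1,d_p-1)\big),&\text{if }p\mid d\text{ and }d_p>1;\\[2pt]
0,&\text{if }d_p=1.
\end{cases}
\]

\begin{thm}\label{thm:ff}
Let $k$ be a field of characteristic $p\ge0$ and let $d\ge2$.
\begin{enumerate}
\item If $K/k$ is a function field with $G(d)>\min\{g_K,\,d(\gamma_K-1)\}$, then the portrait of $x^d+c$ is trivial for every non-constant $c\in K$.
\item There are a function field $K/k$ of genus $G(d)$ and a non-constant $c\in K$ such that $x^d+c$ has two fixed points in $K$.
\end{enumerate}
\end{thm}

When $p\nmid d(d-1)$, for instance in characteristic zero, it therefore suffices that $(d-2)(d-3)>2g_K$ or that $d\ge2\gamma_K+3$. In general only three sparse families of large degrees must be excluded.

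\begin{cor}\label{cor:ff}
Let $K$ be a function field and let $d>2g_K+3$. Then some non-constant $c\in K$ gives a nontrivial portrait if and only if $p>0$ and $d$ has the form $p^a$, $2p^a$ or $p^a+1$.
\end{cor}

Over a finite constant field, the uniform bound survives in these families too.

\begin{thm}\label{thm:global}
Let $K$ be a global function field. There is a constant $B(K)$ such that
\[
|\PrePer(x^d+c,K)|\le B(K)\qquad\text{for all $d\ge2$ and all $c\in K$.}
\]
\end{thm}

\subsection{Number fields}
The results below assume no conjecture and place no restriction on $c$. The first covers all large degrees.

\begin{thm}\label{thm:poly}
Let $K$ be a number field. There is a constant $C=C(K)$ such that
\[
|\PrePer(x^d+c,K)|\le d^{\,C}\qquad\text{for all $d\ge4$ and all $c\in K$,}
\]
and such that at most $d^{\,C\log d}$ elements of $K$ are exceptional in any degree $d\ge9$.
\end{thm}

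The next two remove the dependence on $d$ entirely, for explicit sets of degrees.

\begin{thm}\label{thm:odd}
Let $K$ be a number field. There is a constant $B(K)$ such that $|\PrePer(x^d+c,K)|\le B(K)$ for all $c\in K$ and all $d\ge2$ prime to $2\Delta_K$. More generally, this holds for all $d\ge2$ such that some element of $\Gal(\overline K/K)$ fixes no $d$th root of unity other than $1$.
\end{thm}

\begin{thm}\label{thm:prog}
Let $K$ be a number field, let $\ell$ be a prime, and let $M$ be a product of at least $144[K:\Q]\log_2(2\ell)$ distinct primes greater than $5$. There are constants $B$ and $\omega_0$, depending only on $K$, $\ell$ and $M$, such that the following hold whenever $M\mid d$ and $\ell\mid d-1$.
\begin{enumerate}
\item $|\PrePer(x^d+c,K)|\le B$ for all $c\in K$.
\item If $d$ has more than $\omega_0$ distinct prime factors, then no $c\in K$ is exceptional in degree $d$.
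\end{enumerate}
\end{thm}

\begin{remark}
Over number fields we fall short of the statement one would most like, which is Theorem \ref{thm:DH}(2) for all large $d$ without $abc$. For example, when $d-1$ is prime we prove only Theorem \ref{thm:poly}. The full statement would determine the $K$-rational points of $x^d-x=y^d-y$ for all large $d$, a problem of the same kind as the asymptotic Fermat conjecture over $K$.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:ratios} proves a divisibility property of ratios of preperiodic points. We combine it with the Riemann--Hurwitz formula in Section \ref{sec:ff} to prove Theorem \ref{thm:ff}, and we treat the remaining degrees over global function fields in Section \ref{sec:global}. Section \ref{sec:curves} counts rational points on superelliptic curves using work of Yu, Yuan and Zhou \cite{YYZ}. The theorems over number fields are proved in Section \ref{sec:nf}.

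\section{Ratios of preperiodic points}\label{sec:ratios}

Let $t$ be the ratio of two distinct periodic points and let $\zeta\ne1$ be a $d$th root of unity. Zhang \cite[\S2]{Zhang}, using an identity of Benedetto \cite{Ben}, showed over number fields that the zeros of $t-\zeta$ away from $d$ have order divisible by $d-1$. All our results rest on this idea. We extend it here to strictly preperiodic points and to every characteristic.

Let $K$ be any field and let $\phi(x)=x^d+c\in K[x]$. \emph{In this section we assume that $0$ is not preperiodic.} Throughout the paper we write
\[
x':=\phi(x),\qquad n:=d-1,\qquad Q:=d/d_p,\qquad\nu:=n/\gcd(n,Q-1).
\]
For preperiodic points $a$ and $b$ we have
\begin{equation}\label{eq:basic}
(a/b)^d-1=(a'/b'-1)\,b'/b^d.
\end{equation}
We say that $a$ and $b$ \emph{merge} if $\phi^j(a)=\phi^j(b)$ for some $j\ge0$. Each preperiodic point merges with exactly one periodic point.

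\begin{defin}
Let $z,x\in\PrePer(\phi,K)$ with $x$ periodic. The pair $(z,x)$ is \textbf{admissible} if
\begin{enumerate}
\item[(a)] $z$ is periodic and $z\ne x$, or
\item[(b)] $z'$ is not periodic, and either $x$ is fixed or $z$ does not merge with $x$.
\end{enumerate}
It is \textbf{minimal} if (a) holds, or if $x$ is fixed and $z'\ne x=\phi(z')$. We let $\cR$ be the set of ratios $z/x$ of admissible pairs.
\end{defin}

Minimal pairs are admissible, admissible pairs satisfy $z'\ne x'$, and every nontrivial portrait contains a minimal pair. There are at most $|\cR|+1$ periodic points. A point $z$ with $z'$ not periodic forms an admissible pair with one of any two given periodic points, or with the only periodic point if there is just one. Hence
\begin{equation}\label{eq:count}
|\PrePer(\phi,K)|\le(|\mu_{K,d}|+2)(|\cR|+1).
\end{equation}

Let $v$ be a $\Z$-valued valuation of $K(\mu_d)$ with $v(d_p)=0$, so that the elements of $\mu_d$ are distinct modulo $v$. If $v(c)\ge0$, then every preperiodic point is integral. If $v(c)<0$, then every preperiodic point has valuation $-m_v$, where $m_v:=-v(c)/d$; see \cite[Lemma 3.1]{DH}. In the second case we put $\epsilon_v(a,b):=v(a/b-1)\ge0$.

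\begin{lem}\label{lem:local}
Let $a\ne b$ be preperiodic points in $K(\mu_d)$.
\begin{enumerate}
\item If $v(c)<0$, then $v((a/b)^d-1)\ge nm_v$. If moreover $\epsilon_v(a,b)>0$, then $a'\ne b'$ and
\begin{equation}\label{eq:step}
Q\,\epsilon_v(a,b)=\epsilon_v(a',b')+nm_v.
\end{equation}
\item If $v(c)<0$, then $\nu\mid\epsilon_v(a,b)$. Moreover $n\mid\epsilon_v(a,b)$ if $Q=1$, or if $a$ and $b$ merge, or if $\epsilon_v(\phi^j(a),\phi^j(b))=0$ for some $j$.
\item If $v(c)\ge0$, $Q>1$, and $a$ and $b$ do not merge, then $v(a-b)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:basic}. Indeed $v(b'/b^d)=nm_v$, and if $t\equiv1$ modulo $v$, then $t^d-1=(t^{d_p}-1)^Q$ has valuation $Qv(t-1)$.

For (2), apply \eqref{eq:step} to $\epsilon_j:=\epsilon_v(\phi^j(a),\phi^j(b))$ for as long as $\epsilon_j>0$. If the sequence reaches $0$, then $n\mid\epsilon_0$, since $Q$ is prime to $n$. By (1), this happens in each of the three listed cases. Otherwise $Q>1$, and $\epsilon_j-nm_v/(Q-1)$ is multiplied by $Q$ at each step. It takes finitely many values, so it vanishes. Thus $(Q-1)\epsilon_0=nm_v$ and $\nu\mid\epsilon_0$.

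For (3), note that $v(a'-b')\ge Qv(a-b)$, whereas $\phi^j(a)-\phi^j(b)$ takes finitely many values, all nonzero.
\end{proof}

\begin{prop}\label{prop:div}
Let $(z,x)$ be admissible, let $t=z/x$, and let $\zeta\in\mu_d$ satisfy $v(t-\zeta)>0$. Assume that $\zeta\ne1$ or $Q>1$. Then $v(c)<0$ and $\nu\mid v(t-\zeta)$. If $\zeta\ne1$, and either $Q=1$ or the pair is minimal, then $n\mid v(t-\zeta)$.
\end{prop}

\begin{proof}
Put $w=z/\zeta$. Suppose for contradiction that $v(c)\ge0$. Then $v(w-x)>v(x)\ge0$, and the sequence $v(\phi^j(w)-\phi^j(x))$ is nondecreasing.

If $w$ merges with $x$, then $x$ is fixed and $\phi^j(w)=\eta x$ for some $j$ and some $\eta\in\mu_d\setminus\{1\}$. This is impossible, as $v(\eta x-x)=v(x)$. So $w$ does not merge with $x$, and Lemma \ref{lem:local}(3) gives $Q=1$, whence $\zeta\ne1$. The sequence above is eventually constant, but it increases after each $j$ with $v(\phi^j(x))>0$. Hence the cycle of $x$ consists of units.

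The point $w$ is not periodic: in case (a) it differs from the periodic point $z$ and has the same image, and in case (b) $w'$ is not periodic. Let $j$ be maximal with $\phi^j(w)$ not periodic, and let $N$ be a common period of $x$ and $\phi^{j+1}(w)$. Then $\phi^j(w)=\eta\,\phi^{j+N}(w)$ with $\eta\in\mu_d\setminus\{1\}$. Both points are congruent to the unit $\phi^j(x)$, a contradiction.

Therefore $v(c)<0$ and $v(t-\zeta)=\epsilon_v(w,x)$, and we apply Lemma \ref{lem:local}(2). Only case (a) with $\zeta\ne1$ needs comment. There some iterate of $(w,x)$ equals $(z,x)$, and $\epsilon_v(z,x)=0$ because $t\equiv\zeta$.
\end{proof}

\section{Preperiodic portraits over function fields}\label{sec:ff}

Proposition \ref{prop:div} says that the ratio of a minimal pair is highly ramified above $\mu_d$, and this forces the genus to be large. Let $K$ be a function field of genus $g$ over an algebraically closed field $k$. For non-constant $t\in K$, let $\deg t$ and $\delta(t)$ be the degree and the separable degree of $K/k(t)$.

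\begin{lem}\label{lem:RH}
Let $t\in K$ be non-constant, and let $b_1,\dots,b_r\in\mathbb P^1(k)$ be distinct.
\begin{enumerate}
\item Suppose that, for each $i$, all multiplicities of $t$ above $b_i$ are divisible by an integer $e_i$ with $p\nmid e_i$. Then $e_i\mid\delta(t)$ and $2g-2\ge\delta(t)\big(-2+\sum_i(1-1/e_i)\big)$.
\item If $r=3$, then $\delta(t)\le2g-2+|t^{-1}\{b_1,b_2,b_3\}|$.
\end{enumerate}
\end{lem}

\begin{proof}
If $p>0$, extract $p$th roots of $t$ and the $b_i$ until $t$ is separable. Then apply the Riemann--Hurwitz formula.
\end{proof}

Let $c\in K$ be non-constant. Then $0$ is not preperiodic, and all preperiodic points in $K$ have the same polar divisor, of degree $H:=\sum_{v(c)<0}m_v$. So a quotient of two nonzero $k$-linear combinations of such points has degree at most $H$. Together with Lemma \ref{lem:local}(1), this gives
\begin{equation}\label{eq:deg}
\frac nd\,H\le\deg(a/b)\le H\qquad\text{for preperiodic $a,b$ with $a'\ne b'$.}
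\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ff}]
Write $G=G(d)$. We have $\gcd(n,Q-1)=\gcd(n,d_p-1)$, so for $d_p>1$ the definition of $G$ reads
\begin{equation}\label{eq:G}
2G-2=n_p\Big(-2+(d_p-1)\Big(1-\frac1{n_p}\Big)+\Big(1-\frac1\nu\Big)\Big).
\end{equation}

We begin with (1), where $G\ge1$. Extending constants raises neither genus nor gonality, so we may take $k$ algebraically closed. Suppose that the portrait is nontrivial. Let $O$ be the union of the forward orbits of the two points of a minimal pair. The field $k(O)$ contains $c$, and its genus and gonality are at most those of $K$. So we may assume that $K=k(O)$.

If $t$ is the ratio of any minimal pair, then Proposition \ref{prop:div}, Lemma \ref{lem:RH} and \eqref{eq:G} give $n_p\mid\delta(t)$ and
\begin{equation}\label{eq:genus}
g-1\ge\frac{\delta(t)}{n_p}(G-1).
\end{equation}
In particular, $g\ge G$.

For the gonality, choose a minimal pair $(z,x)$ in $O$ whose ratio $t$ has the least inseparable degree $P$. We claim that $P\le n/n_p$, and we may assume that $P>1$. All ratios of elements of $O$ lie in $K^P$, so $x^n\in K^P$ by \eqref{eq:basic}. Also $x\notin K^p$, since otherwise $K=k(O)\subseteq K^p$. The claim follows. By \eqref{eq:deg} we get $\delta(t)\ge n_pH/d$, and so \eqref{eq:genus} yields
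\[
g-1\ge H(G-1)/d.
\]
On the other hand, a function $f$ of degree $\gamma_K$ is separable. By the primitive element theorem, $K=k(f,u)$ for a general $k$-linear combination $u$ of the elements of $O$. Riemann's inequality \cite[Corollary 3.11.4]{Sti} gives
\[
g\le(\deg f-1)(\deg u-1)\le(\gamma_K-1)H.
\]
Hence $G-1<d(\gamma_K-1)$. Thus $G\le\min\{g_K,d(\gamma_K-1)\}$, contrary to the hypothesis.

We turn to (2). If $d_p=1$, take $K=k(y)$ and $c=y-y^d$; then $y$ and $y+1$ are fixed. Otherwise let $K$ be the function field of the curve
\begin{equation}\label{eq:curve}
w^{n_p}=\frac{s^d-1}{s-1}.
\end{equation}
This tame cover of the $s$-line is totally ramified above $\mu_d\setminus\{1\}$, has ramification index $\nu$ above $1$, and is unramified elsewhere. By \eqref{eq:G} its genus is $G$. Put $t=s^{n/n_p}$ and $y=1/w$. Then $y^n(t^d-1)=t-1$, so $y$ and $ty$ are both fixed by $x^d+y-y^d$.
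\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ff}]
Outside the three families, either $p\nmid d$ and $n_p\ge2$, or $p\mid d$ and $d_p\ge3$. In the second case $2G(d)\ge(d_p-2)(d-3)$. So in both cases $2G(d)\ge d-3>2g_K$, and Theorem \ref{thm:ff}(1) applies.

Inside the three families $G(d)=0$. The curve \eqref{eq:curve} has the smooth point $(s,w)=(0,1)$, so the examples above are defined over a rational function field over $\F_p$. This field embeds in $K$ with non-constant image.
\end{proof}

\section{Uniform boundedness over global function fields}\label{sec:global}

Let $K$ be a global function field of genus $g$, and let $c\in K$ be non-constant. Degrees and divisors are computed over $\overline\F_p$. In this section, \emph{bounded} means bounded in terms of $K$ alone. Two cases need new arguments, namely $p\mid d-1$ and $p\mid d$.

\subsection{Degrees congruent to $1$}
We use a derivation, as in \cite[Proposition 3.9]{DH}. The polynomial found there degenerates when $p\mid n$. We find a different one by showing that the images of the preperiodic points satisfy a common Riccati equation.

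\begin{prop}\label{prop:one}
If $p\mid n$ and $d>2g+9$, then $|\PrePer(\phi,K)|$ is bounded.
\end{prop}

\begin{proof}
Let $\mathcal P=\PrePer(\phi,K)$. It suffices to bound $|\phi(\mathcal P)|$, which we may assume is at least $3$. Let $b$ be maximal such that all ratios of elements of $\mathcal P$ lie in $K_0:=K^{p^b}$. The field $K_0$ has genus $g$, and in it the degree bounds of Section \ref{sec:ff} hold with $H_0:=H/p^b\ge1$ in place of $H$.

Let $x,y,z\in\mathcal P$ have distinct images. Since $x^d(y'-z')+y^d(z'-x')+z^d(x'-y')=0$, we have
\[
R:=-\Big(\frac xz\Big)^d\frac{y'-z'}{x'-y'}\in K_0,\qquad
1-R=-\Big(\frac yz\Big)^d\frac{z'-x'}{x'-y'}.
\]
By \eqref{eq:deg}, the degree of $R$ in $K_0$ is at least $(n-1)H_0$. The set $R^{-1}\{0,1,\infty\}$ lies in the union of two fibers of $x/z$, two fibers of $y/z$, and, if it is non-constant, three fibers of $(y'-z')/(x'-y')$. So it has at most $7H_0$ points. As $n-8>2g$, Lemma \ref{lem:RH}(2) shows that $R\in K_0^p$.

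Let $\partial$ be a derivation of $K_0$ with kernel $K_0^p$. Fix $x_0\in\mathcal P$, and write $\bar x=x/x_0$, $\bar x'=x'/x_0$ and $\theta(x)=\partial\bar x/\bar x$. Note that $\theta(x)$ depends only on $x'$. Since $d\equiv1\pmod p$, the equation $\partial R=0$ says that
\[
\frac{\partial(\bar x'-\bar y')}{\bar x'-\bar y'}-\theta(x)-\theta(y)
\]
is unchanged when $(x,y)$ is replaced by $(y,z)$. It is therefore equal to one element $\kappa$ for all pairs with distinct images:
\begin{equation}\label{eq:ric}
\partial\bar x'-\partial\bar y'=\big(\theta(x)+\theta(y)+\kappa\big)(\bar x'-\bar y').
\end{equation}
Summing \eqref{eq:ric} cyclically over $x,y,z$ shows that the points $(\bar x',\theta(x))$ are collinear. Thus $\theta(x)=\alpha\bar x'+\beta$ on $\mathcal P$, for some $\alpha,\beta\in K_0$. Here $\alpha\ne0$, because $\theta(x_0)=0$ while $\theta$ is not identically zero by the choice of $b$.

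Substituting in \eqref{eq:ric}, we find $\gamma\in K_0$ with $\partial\bar w=\alpha\bar w^2+(2\beta+\kappa)\bar w+\gamma$ for all $w\in\phi(\mathcal P)$. But also $\partial\bar w=\bar w\theta(w)$, so
\[
\bar w\Big(\alpha\,\frac{w^d+c}{x_0}+\beta\Big)=\alpha\bar w^2+(2\beta+\kappa)\bar w+\gamma.
\]
This is a nonzero polynomial equation in $w$ with at most four terms. By Poonen \cite[Theorem 1]{Poonen}, a nonzero polynomial with at most four terms over $\F_q((T))$ has at most $q^3$ roots in that field. We apply this in any fixed completion of $K$.
\end{proof}

\subsection{Degrees divisible by $p$}
Each non-constant $t\in K$ has the form $s^{p^b}$ with $s\in K$ and $\deg s=\delta(t)$, and $K$ has finitely many elements of each degree. Consequently, uniformly in $H$,
\begin{equation}\label{eq:finite}
\big|\{t\in K:\delta(t)\le8g\text{ and }H/3\le\deg t\le H\}\big|\quad\text{is bounded.}
\end{equation}

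\begin{prop}\label{prop:zero}
If $p\mid d$, then $|\PrePer(\phi,K)|$ is bounded.
\end{prop}

\begin{proof}
If $d_p=1$, then $\phi^j(x)-\phi^j(y)=(x-y)^{d^j}$, so any two preperiodic points differ by a constant.

If $d_p\ge3$, then $\nu\ge n/(Q-1)>d_p$, so $\nu\ge4$. By Proposition \ref{prop:div} and Lemma \ref{lem:RH}, each $t\in\cR$ satisfies $2g-2\ge\delta(t)(1-3/\nu)\ge\delta(t)/4$. We conclude by \eqref{eq:count}, \eqref{eq:deg} and \eqref{eq:finite}.

It remains to treat $d=2Q$ with $p$ odd. Here $\nu=n=2Q-1\ge5$.

\medskip\noindent\textbf{Case 1.} There are at least three periodic points in $K$. Fix three of them. Given a preperiodic point $z$, choose two of the three, $x$ and $y$, that do not merge with $z$, and put $\lambda=(z-x)/(y-x)$. By Lemma \ref{lem:local}, all zeros and poles of $\lambda$ and $\lambda-1$ have order divisible by $n$.

The divisor of $x-y$ has degree zero and is supported on the poles of $c$, so $\sum_v\epsilon_v(x,y)=H$. Each positive term is at least $nm_v/Q$. Hence the poles $v$ of $c$ with $\epsilon_v(x,y)=0$ satisfy $\sum m_v\ge(Q-1)H/n$. At such a place $y/x\equiv-1$ and $z/x\equiv\pm1$, so $\lambda$ or $\lambda-1$ vanishes to order at least $nm_v/Q$. Therefore $2\deg\lambda\ge(Q-1)H/Q$, and $H/3\le\deg\lambda\le H$. Lemma \ref{lem:RH} gives $\delta(\lambda)\le5g$. So \eqref{eq:finite} bounds the number of $\lambda$, and hence the number of $z$.

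\medskip\noindent\textbf{Case 2.} There are at most two periodic points in $K$. At most four points have periodic image, so it suffices to count the preperiodic $z$ with $z'$ not periodic. If there is one, then there are $z_0\in K$ and periodic points $x,y$ with $x'=y$ and $z_0'=-y$. We claim that $\delta(x),\delta(y)\le2g$.

If $x=y$, then $t=z_0/x$ satisfies $(t^2-1)^Q=-2x^{-n}$. The multiplicities of $t$ above $1,-1,\infty$ are thus divisible by $n$. So $\delta(t)\le5g$ and $\delta(x)=2\delta(t)/n\le2g$.

If $x\ne y$, then $y'=x$. The element $r=(z_0^2-y^2)/(x^2-y^2)$ satisfies $r^Q=(x+y)/(x-y)$, and it follows that
\[
(z_0/y)^2(r^Q-1)^2=(r^Q-1)^2+4r^{Q+1}.
\]
The polynomial on the right has derivative $4r^Q$ and constant term $1$, so it has $2Q\ge6$ simple roots. The multiplicities of $r$ above these roots are even, so $\delta(x/y)=\delta(r)\le2g$. Finally $y^{-n}=-U(x/y)$ and $x^{-n}=-U(y/x)$, where $U(T)=(T^d-1)/(T-1)$ has degree $n$. This proves the claim.

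Now each $z$ to be counted forms an admissible pair with $x$ or $y$, say with $x$. By Proposition \ref{prop:div}, the function $z/x$ takes the values $1,-1,\infty$ only at zeros and poles of $x$. There are at most $4g$ of these, so $\delta(z/x)\le6g$ by Lemma \ref{lem:RH}(2). We conclude by \eqref{eq:deg} and \eqref{eq:finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
If $c$ is constant, then so is every preperiodic point. Suppose that $c$ is non-constant. Proposition \ref{prop:zero} covers $p\mid d$. If $p\nmid d$ and $d>2g+9$, then Proposition \ref{prop:one} or Corollary \ref{cor:ff} applies. The finitely many remaining degrees are covered by \cite[Theorem 1.7]{DP}.
\end{proof}

\section{Rational points on superelliptic curves}\label{sec:curves}

Over number fields, a count of rational points replaces the Riemann--Hurwitz formula. Let $F$ be a number field, $\ell$ a prime, and $Z\subseteq\mu_m\setminus\{1\}$. Let
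\[
f=\prod_{b\in Z}(T-b)^{e_b}\in F(T),\qquad e_b=\pm1,\qquad\ell\ \Big|\ \sum_be_b.
\]
For $u\in F^\times$, the smooth projective curve $C_u:uy^\ell=f(T)$ has genus $g=(|Z|-2)(\ell-1)/2$, and we assume that $g\ge2$. Let $S$ be a finite set of places of $F$ containing those above $\ell m\infty$. We will bound the size of
\[
X(f,S):=\{T\in F\setminus Z:\ell\mid v(f(T))\text{ for all }v\notin S\}.
\]

\subsection{Descent}
Write $h_L$ for the class number of a number field $L$, and let $F'=F(\mu_\ell)$. Put
\[
\kappa:=\frac{1+\log_\ell h_{F'}+\sum_L\log_\ell h_L}{[F':F]},\qquad
\rho:=(\ell-1)\big((|Z|+1)|S|+\kappa\big),
\]
where $L=F'(b)$ and $b$ runs over representatives of the Galois orbits in $Z$ over $F'$.

\begin{lem}\label{lem:descent}
There are at most $\ell^{|S|}h_F$ curves $C_u$, each with Jacobian of rank at most $\rho$ over $F$, such that every element of $X(f,S)$ is the $T$-coordinate of an $F$-point on one of them.
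\end{lem}

\begin{proof}
For a finite extension $L/F$ unramified outside $S$, let $\mathcal G_L$ be the Galois group of the maximal extension of $L$ unramified outside $S$. Kummer theory and the description of the Brauer group \cite[\S8.3]{NSW} give
\[
\dim H^i(\mathcal G_L,\mu_\ell)\le[L:F]\,|S|+\log_\ell h_L\qquad(i=1,2).
\]
For $T\in X(f,S)$, the class $u$ of $f(T)$ modulo $\ell$th powers lies in $H^1(\mathcal G_F,\mu_\ell)$. This bounds the number of curves, and each has good reduction outside $S$.

Over $F'$, the ring $\Z[\zeta_\ell]$ acts on the Jacobian $J$ of $C_u$. Let $\pi=1-\zeta_\ell$. As in \cite[\S6]{PS}, the ramification points give an isomorphism of Galois modules $J[\pi]\cong\F_\ell[Z]_0/\F_\ell$. Here $\F_\ell[Z]_0$ is the kernel of the sum map $\F_\ell[Z]\to\F_\ell$. The group $J(F')/\pi J(F')$ embeds in $H^1(\mathcal G_{F'},J[\pi])$. By the two long exact sequences and Shapiro's lemma, its dimension is at most
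\[
1+\sum_L\dim H^1(\mathcal G_L,\mu_\ell)+\dim H^2(\mathcal G_{F'},\mu_\ell)\le[F':F]\big((|Z|+1)|S|+\kappa\big).
\]
So $\rank J(F')\le[F':F]\rho$. Finally, $\Gal(F'/F)$ acts faithfully on $\Q(\zeta_\ell)$ and semilinearly on $J(F')\otimes\Q$. Galois descent gives $\rank J(F')=[F':F]\rank J(F)$.
\end{proof}

\subsection{Heights and counting}
Let $C=C_u$. We map $C(\overline F)$ to $J(\overline F)\otimes\R$ by $P\mapsto P-K_C/(2g-2)$, and write $|P|^2$ for the N\'eron--Tate height attached to the theta divisor. Let $\bar\omega^2$ be the self-intersection of the admissible canonical bundle \cite{SZhang}. We divide the normalizations of both quantities in \cite{YYZ} by $[F:\Q]$, so that they do not change when $F$ is enlarged. Implied constants in this subsection are absolute. We use the following results of Yu, Yuan and Zhou \cite[Theorems 1.3 and 1.11]{YYZ}.
\begin{enumerate}
\item[(Y1)] $|C(F)|\le10^{13}g^{8+3\rank J(F)/g}$.
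\item[(Y2)] There are $O(g^6)$ points $P\in C(\overline F)$ with $|P|^2\le\bar\omega^2/(16g)$.
\item[(Y3)] Let $g\ge3$ and $\theta=\arccos\sqrt{2/g}$. For any nonzero vector $\xi$, there are $O(g^6)$ points $P\in C(\overline F)$ with $|\xi|\le|P|\le2|\xi|$ and $\angle(P,\xi)\le\theta$.
\end{enumerate}

\begin{lem}\label{lem:height}
If $P\in C(\overline F)$ and $T(P)\notin Z$, then $\big|\,|P|^2-(g/\ell)\,h(T(P))\big|\le g^{O(1)}\bar\omega^2$.
\end{lem}

\begin{proof}
Enlarge $F$ so that $C$ is semistable and all points below are rational. Sums over places carry the weights $[F_v:\Q_v]/[F:\Q]$. Let $\sigma_v$ be the admissible probability measure on the analytification of $C$ at $v$, and let $\Gamma_v$ be its Green function. We recall three facts from \cite{SZhang} and \cite[\S1]{YYZ}.
\begin{enumerate}
\item[(a)] $\Gamma_v$ is symmetric and invariant under automorphisms of $C$, and $\int\Gamma_v(P,\cdot)\,d\sigma_v=0$. For a nonzero rational function $\psi$,
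\[
\Gamma_v(\divisor\psi,\cdot)=-\log|\psi|_v+\int\log|\psi|_v\,d\sigma_v.
\]
\item[(b)] If $|W|=0$ and $P\ne W$, then $\sum_v\Gamma_v(P,W)=|P|^2/g-\bar\omega^2/(4g(g-1))$. This is the Hodge index theorem combined with adjunction.
\item[(c)] $\Gamma_v\ge-g^{O(1)}\varphi_v$, where the local invariants $\varphi_v\ge0$ satisfy $g^{-O(1)}\le\sum_v\varphi_v\le5\bar\omega^2$.
\end{enumerate}
At archimedean places, the lower bounds in (c) are \cite[Theorems 1.12 and 1.13]{YYZ}. At a finite place, the Green function of the reduction graph has mean zero and slopes of size at most $1$. So $-\Gamma_v$ is at most the total length of the graph, which is $O(\varphi_v)$ by \cite[Theorem 2.11]{Cinkir}.

Call a family of real numbers $(a_v)$ \emph{small} if $\sum_v|a_v|\le g^{O(1)}\bar\omega^2$. Note that $\ell\le2g+1$. Every ramification point $W$ of $T$ has $\ell(2g-2)W\sim\ell K_C$, so $|W|=0$. By (b) and (c), $\Gamma_v(W,W')$ is small for distinct ramification points $W,W'$.

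Let $\tau$ be a M\"obius transform of $T$ taking the values $0,1,\infty$ at three ramification points $W_0,W_1,W_\infty$. Since $Z$ consists of roots of unity, $h(\tau(P))=h(T(P))+O(1)$. Put $\lambda_i=\ell\,\Gamma_v(W_i,\cdot)$. By (a),
\[
\lambda_\infty-\lambda_0=\log|\tau|_v-c_v
\]
for a constant $c_v$, and evaluation at $W_1$ shows that $c_v$ is small. By (c), it follows that
\begin{equation}\label{eq:green}
\lambda_\infty\ge\log^+|\tau|_v-a_v\qquad\text{with $a_v$ small.}
\end{equation}
Integration gives $\int\log^+|\tau|_v\,d\sigma_v\le a_v$. Now apply (a) to $\psi=\tau-\tau(P)$ at the point $W_0$, which is fixed by the deck transformations. We obtain
\begin{align*}
\lambda_\infty(P)&=\int\log|\tau-\tau(P)|_v\,d\sigma_v+\lambda_\infty(W_0)-c_v\\
&\le\log^+|\tau(P)|_v+\log^+|2|_v+a_v+\lambda_\infty(W_0)-c_v.
\end{align*}
Together with \eqref{eq:green}, this shows that $\lambda_\infty(P)-\log^+|\tau(P)|_v$ is small. Sum over $v$ and use (b).
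\end{proof}

\begin{prop}\label{prop:count}\leavevmode
\begin{enumerate}
\item $|X(f,S)|\le10^{13}\,\ell^{|S|}h_F\,g^{8+3\rho/g}$.
\item If $g\ge3$ and $H\ge0$, then at most $\ell^{|S|}h_F\,g^{O(1)}\rho\,e^{2\rho/g}$ elements $T\in X(f,S)$ satisfy $H/2-2\le h(T)\le2H+2$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Lemma \ref{lem:descent} and (Y1).

For (2), fix one of the curves of Lemma \ref{lem:descent}. By Lemma \ref{lem:height}, the points to be counted satisfy
\[
\frac{gH}{2\ell}-E\le|P|^2\le\frac{2gH}{\ell}+E,\qquad\text{where }E=g^{O(1)}\bar\omega^2.
\]
If $gH/\ell\ge4E$, they lie in two shells of the form $R\le|P|\le2R$. Otherwise $|P|^2\le9E$, and apart from the points in (Y2) they lie in $O(\log g)$ such shells.

We count the points in a shell by averaging, as in \cite{YYZ}. Let $r\le\rho$ be the dimension of $J(F)\otimes\R$; we may assume that $r\ge1$. Projection to a hyperplane shows that a cap of angular radius $\theta$ occupies a proportion at least $(\sin\theta)^{r-1}/(2r)$ of a sphere. In (Y3) we have $\sin^2\theta=1-2/g\ge e^{-4/g}$. Averaging (Y3) over $|\xi|=R$ shows that the shell contains $O(g^6\rho\,e^{2\rho/g})$ points of $C(F)$.
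\end{proof}

\section{Uniform boundedness over number fields}\label{sec:nf}

Let $K$ be a number field of degree $D$, and let $d\ge4$. Proposition \ref{prop:div} says nothing at the places dividing $d$, whose number is unbounded. Our main task is to choose $f$ so that few of these places have to be put in $S$.

Put $H=h(c)/d$. By \cite[Lemma 3.2 and Corollary 3.4]{DH}, which do not use $abc$, every preperiodic point $x$ satisfies
\begin{equation}\label{eq:ht}
|h(x)-H|\le2/d.
\end{equation}
If $0$ is preperiodic, then $h(c)\le2$ and all preperiodic points have height at most $4/d$. By Northcott's theorem there are $O_K(1)$ such $c$, each has $O_K(1)$ preperiodic points, and none is exceptional for large $d$. \emph{We exclude these $c$ from now on.}

If $t=z/x\in\cR$, then $t^d-1=(z'-x')/x^d$, and \eqref{eq:ht} gives
\begin{equation}\label{eq:htt}
(1-2/d)H-5/d\le h(t)\le2H+4/d.
\end{equation}
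Let $\cT_d\subseteq K^\times\setminus\mu_d$ be the union of the sets $\cR$ as $c$ varies.

\begin{lem}\label{lem:away}
Let $F$, $\ell$, $m$ and $f$ be as in Section \ref{sec:curves}, with $K\subseteq F\subseteq K(\mu_d)$ and $\ell\mid n$. If $t\in\cT_d$ and $me\mid d$, then $\ell\mid v(f(t^e))$ for every finite place $v\nmid d$ of $F$.
\end{lem}

\begin{proof}
Extend $v$ to $K(\mu_d)$, where it is unramified. The element $f(t^e)$ is a product of factors $(t-\zeta)^{\pm1}$ with $\zeta\in\mu_d\setminus\{1\}$, and the sum of the exponents is divisible by $\ell$. If $v(t)<0$, then all the $t-\zeta$ have the same valuation. Otherwise their valuations are divisible by $n$, by Proposition \ref{prop:div}.
\end{proof}

\subsection{Arbitrary degrees}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
The degrees $4\le d\le8$ are covered by \cite{Zhang}, so let $d\ge9$. Implied constants depend only on $K$. Let $\ell$ be any prime factor of $n$, and let $q$ be the largest prime factor of $d$.

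If $q\le7$, take $F=K$ and $f=(T^d-1)/(T-1)$, and let $S$ be the set of places above $\ell d\infty$. If $q\ge11$, take
\[
F=K\Big(\sqrt{(-1)^{(q-1)/2}q}\Big),\qquad f=\prod_{j=1}^{q-1}(T-\zeta_q^j)^{(j/q)},
\]
where $(j/q)$ is the Legendre symbol. Let $S$ consist of the places above $\ell q\infty$ and above the primes $r<q$ whose order modulo $q$ is at most $2D$. There are at most $4D^2$ such primes. At any other place $v\mid d$ of $F$, the residue field has no element of order $q$, so $v(f(t))=0$ for all $t\in\cT_d$.

In both cases $\cT_d\subseteq X(f,S)$ by Lemma \ref{lem:away}. Moreover $|S|=O(1)$ and $3\le g\le d^2$. Minkowski's bound gives $h_L\le2^{[L:\Q]}|\Delta_L|$ for any number field $L$, and subfields of $K(\mu_{d\ell})$ have root discriminant $O(d\ell)$. So all the fields in Section \ref{sec:curves} satisfy $\log h_L=O([L:\Q]\log d)$. Hence
\[
\ell^{|S|}h_F\le d^{O(1)},\qquad\kappa=O(|Z|\log d),\qquad\rho=O(g\log d).
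\]
For fixed $c$, Proposition \ref{prop:count}(2) and \eqref{eq:htt} now give $|\cR|\le d^{O(1)}$. The first assertion follows from \eqref{eq:count}.

Proposition \ref{prop:count}(1) gives $|\cT_d|\le d^{O(\log d)}$. An exceptional $c$ has a minimal pair $(z,x)$, and the three ratios $z/x$, $z'/x'$ and $x'/x$ lie in $\cT_d\cup\mu_K$. By \eqref{eq:basic} they determine $x^n$. So they leave at most $|\mu_K|$ possibilities for $x$, and hence for $c=x'-x^d$. This proves the second assertion.
\end{proof}

\subsection{Degrees with several small prime factors}
A single ratio $t$ gives many points $t^e$ on twists of a fixed curve. When $d$ has many prime factors, it gives more points than Proposition \ref{prop:count} allows. Passing to a fixed curve through a divisor of the exponent is a device used by Granville \cite{Gra} and Heath-Brown \cite{HB} for Fermat's equation.

\begin{proof}[Proof of Theorem \ref{thm:prog}]
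Implied constants depend on $K$, $\ell$ and $M$. Let $a$ and $\omega$ be the numbers of distinct prime factors of $M$ and $d$. For a prime $q\mid M$, let $F_q=K(\mu_q)$ and
\[
f_q=\frac{(T-\zeta_q)(T-\zeta_q^2)(T-\zeta_q^3)}{(T-\zeta_q^4)(T-\zeta_q^5)(T-\zeta_q^6)}.
\]
Here $g=2(\ell-1)$ and $3\rho/g=\frac{21}2|S|+O(1)$, so Proposition \ref{prop:count}(1) gives
\begin{equation}\label{eq:six}
|X(f_q,S)|\ll(2\ell)^{12|S|}.
\end{equation}

Suppose that some $t\in\cT_d$ is not a root of unity. We show that $\omega\ll1$. Let $\mathcal E$ be the set of squarefree divisors of $d$ prime to $M$, so that $|\mathcal E|=2^{\omega-a}$. For each prime $q\mid M$, let $\Sigma_q$ be the set of places $v\mid d$ of $K$ such that $v(t)=0$ and $t^e$ has order $q$ modulo $v$ for some $e\in\mathcal E$. These sets are disjoint: if $t^e$ and $t^{e'}$ have orders $q$ and $q'$, then $t^{ee'}$ has both orders. So we may fix $q$ with $|\Sigma_q|\le D\omega/a$.

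Choose $\mathcal E'\subseteq\mathcal E$ inside one residue class modulo $q$, with $|\mathcal E'|\ge|\mathcal E|/q$. Suppose that $e,e'\in\mathcal E'$ and that $t^e$ and $t^{e'}$ both have order $q$ modulo $v$. Then they are congruent, since $(t^e)^{e'}=(t^{e'})^e$ and $e\equiv e'\not\equiv0\pmod q$. Thus each $v\in\Sigma_q$ gives at most one residue $\xi_v$ of order $q$. For each $j\in\{1,\dots,6\}$, at most one place of $F_q$ above $v$ satisfies $\zeta_q^j\equiv\xi_v$. This is because $\zeta_q^j$ generates $F_q/K$ and its conjugates are incongruent.

Let $S$ consist of these places and those above $\ell q\infty$. Then $|S|\le6D\omega/a+O(1)$. For $e\in\mathcal E'$, the element $f_q(t^e)$ is a unit at every place outside $S$ that divides $d$. By Lemma \ref{lem:away}, the distinct elements $t^e$ with $e\in\mathcal E'$ all lie in $X(f_q,S)$. So \eqref{eq:six} and the hypothesis on $a$ give
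\[
2^\omega\ll(2\ell)^{72D\omega/a}\le2^{\omega/2}.
\]
Hence $\omega\ll1$, as claimed.

We have found $\omega_0$ such that $\cT_d\subseteq\mu_K$ when $\omega>\omega_0$. In that case \eqref{eq:ht} and \eqref{eq:htt} show that every point of a nontrivial portrait has height at most $12/d$. After we enlarge $\omega_0$, and so $d$, Northcott's theorem forces these heights to vanish. This proves (2).

If $\omega\le\omega_0$, then $\cT_d\subseteq X(f_q,S)$, where $q$ is any prime factor of $M$ and $S$ is the set of all places above $\ell d\infty$. Here $|S|\ll1$. Thus $|\cT_d|\ll1$ in every case, and (1) follows from \eqref{eq:count}.
\end{proof}

\subsection{Odd degrees}
Degrees with few small prime factors are handled by a local argument. For $d=3$, the dichotomy in the following proof appears in \cite{Zhang}.

\begin{lem}\label{lem:rough}
Suppose that $K$ embeds in $\Q_r$. Then $|\PrePer(x^d+c,K)|$ is bounded in terms of $K$ and $r$, for all $c\in K$ and all $d\ge2$ prime to $r(r-1)$.
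\end{lem}

\begin{proof}
The estimate \eqref{eq:ht} holds for all $d\ge2$, so we may again assume that $0$ is not preperiodic. The $d$th power map is injective on $\Q_r$ and on $\F_r$. In particular every preperiodic point in $K$ is periodic. Let $v$ be the $r$-adic valuation.

If $v(c)<0$, then Lemma \ref{lem:local}(1) gives $\epsilon_v(a,b)>0$ for all distinct periodic points $a,b\in K$. By \eqref{eq:step} this quantity would decrease forever under iteration, so there is at most one periodic point.

If $v(c)\ge0$, then the periodic points lie in $\Z_r$. Cycle lengths of polynomials over $\Z_r$ are bounded in terms of $r$ alone \cite{Pezda}. A point of period $N$ gives a solution in $(K^\times)^N$ of the system
\[
x_{i+1}=x_i^d+c\qquad(i\in\Z/N\Z).
\]
This system involves at most $2N+1$ monomials and has finitely many solutions over $\overline K$. By Rojas \cite{Rojas}, the number of geometrically isolated solutions in $(K^\times)^N$ of a polynomial system is bounded in terms of $K$, $N$ and the number of monomials.
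\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
If $d$ is prime to $2\Delta_K$, then $K\cap\Q(\mu_d)=\Q$, so some element of $\Gal(\overline K/K)$ acts on $\mu_d$ by inversion. It therefore suffices to prove the general statement. Its hypothesis forces $d$ to be odd.

Let $d_0$ be the product of the primes dividing both $d$ and $15\Delta_K$. There are finitely many possibilities for $d_0$. So we may fix it, together with an element $\sigma\in\Gal(K(\mu_{d_0})/K)$ that fixes no element of $\mu_{d_0}\setminus\{1\}$. Put $a=288D$. We choose primes $r_1,\dots,r_a$ not dividing $30\Delta_K$, independently of $d$, such that
\begin{itemize}
\item $K$ embeds in $\Q_{r_i}$, and $r_i-1$ is prime to $d_0$;
\item for $i\ne j$, every common prime factor of $r_i(r_i-1)$ and $r_j(r_j-1)$ divides $30\Delta_K$.
\end{itemize}
To find $r_i$, let $N$ be the product of the primes that divide $\prod_{j<i}r_j(r_j-1)$ but not $30\Delta_K$. The field $K(\mu_{d_0})$ is unramified at these primes, so it is linearly disjoint from $\Q(\mu_N)$. By Chebotarev's theorem, infinitely many unramified degree-one places of $K$ have a Frobenius that acts as $\sigma$ on $\mu_{d_0}$ and as inversion on $\mu_N$. The norm of any sufficiently large such place serves as $r_i$, since then $r_i(r_i-1)\equiv2\pmod N$.

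If $d$ is prime to some $r_i(r_i-1)$, then Lemma \ref{lem:rough} gives the bound. Otherwise $d$ has a prime factor $q_i\mid r_i(r_i-1)$ for each $i$. No $q_i$ divides $30\Delta_K$, so these primes are distinct and greater than $5$. Their product $M$ lies in a finite set independent of $d$. Theorem \ref{thm:prog}(1) with $\ell=2$ completes the proof.
\end{proof}

\end{document}
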